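# When is martingale optimal transport stable? A characterization in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martingale optimal transport depends continuously on its marginals on the real line, but not in dimension $d\ge2$. We give a necessary and sufficient condition for stability at a pair of marginals on $\mathbb R^d$, assuming only finite first moments. We treat both the Wasserstein and the adapted Wasserstein topology. The condition follows from an exact description of the couplings that survive every perturbation, which also gives a formula for the jump of the value at an unstable pair. As applications, we prove stability at the marginals of the multi-asset Black–Scholes model, classify the stable Gaussian pairs, and obtain a convergence rate for the quantization scheme of Jourdain and Pagès at strictly irreducible pairs.

## 1. Introduction

Let $\mathcal P_1$ be the set of probability measures on $\mathbb R^d$ with finite first moment, and write $p(f)=\int f\,dp$. For $\mu\le_{cx}\nu$ in convex order, let $\mathcal M(\mu,\nu)$ be the set of martingale couplings $\pi(dx,dy)=\mu(dx)\pi_x(dy)$, and put
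$$V_c(\mu,\nu)=\min_{\pi\in\mathcal M(\mu,\nu)}\pi(c).$$

Unless stated otherwise, convergence of measures means weak convergence together with convergence of first moments. For probability measures this is $W_1$-convergence. We say that $\pi^n\to\pi$ *adaptedly* if
$$\inf_\xi\int\big(|x-x'|+W_1(\pi^n_x,\pi_{x'})\big)\,\xi(dx,dx')\to0,$$
where $\xi$ runs over the couplings of the first marginals.

**Definition.** The pair $(\mu,\nu)$ is *stable* if, for every sequence $(\mu_n,\nu_n)\to(\mu,\nu)$ with $\mu_n\le_{cx}\nu_n$, every $\pi\in\mathcal M(\mu,\nu)$ is a limit of couplings $\pi^n\in\mathcal M(\mu_n,\nu_n)$. It is *adaptedly stable* if the convergence can be made adapted.

Stability is what justifies computing $V_c$ from discretized or estimated marginals.

### Previous results

- For $d=1$, continuity of $V_c$ is due to Backhoff-Veraguas and Pammer [2] and to Wiesel [17]. Adapted stability of every pair is due to Beiglböck, Jourdain, Margheriti and Pammer [4].
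- For any $d$ and compactly supported $\nu$, Jourdain and Pagès [13] proved convergence of the value along one particular sequence: primal quantizations of $\mu$ and dual quantizations of $\nu$.
- Brückerhoff and Juillet [7] found unstable pairs for $d\ge2$. Beiglböck, Hasenbichler and Pammer [3] found irreducible unstable pairs. Their examples rest on the discovery that the Jensen gap of a non-integrable convex function can depend on the coupling.
- Ercan [10, Theorem 1.10 and Lemma 11.14] proved adapted stability for irreducible pairs such that $\operatorname{supp}\mu$ is a compact subset of the interior of $\operatorname{conv}\operatorname{supp}\nu$.
- Mattesini and Wiesel [14] proved continuity, with a Hölder exponent of at most $1/2$, when $\nu$ is not carried by a hyperplane and all approximating pairs admit couplings uniformly comparable to the product measure.

The last two results both require $\mu$ to have compact support. To my knowledge, no characterization of the stable pairs was known for any $d\ge2$. This paper gives one.

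### Ideas taken from earlier work

Comparing dual potentials with convex functions goes back to [5, 6]. Our cells are related to the convex pavings of [9, 11, 15]. Decoupling mass by placing it on parallel affine subspaces is the idea of [7]. The role of Jensen gaps as an obstruction to stability was found in [3].

## 2. Results

For $p\in\mathcal P_1$, let $b(p)$ be its barycenter and $S(p)$ the relative interior of $\operatorname{conv}\operatorname{supp}p$. Then $b(p)\in S(p)$. Call $p$ *simplicial* if its support is affinely independent.

A *martingale law* is an element $\pi$ of some $\mathcal M(\mu,\nu)$, and we then write $\mathcal M(\pi)=\mathcal M(\mu,\nu)$. Let $\pi|_E$ be the restriction of $\pi$ to $E\times\mathbb R^d$, and let $\pi^E=\pi|_E/\mu(E)$.

Let $\Gamma$ be the set of $x\in\operatorname{supp}\mu$ for which $\pi^{B(x,r)}$ converges as $r\downarrow0$, and write the limit as $\delta_x\otimes\pi_x$. By the Besicovitch differentiation theorem, $\mu(\Gamma)=1$ and $(\pi_x)_{x\in\Gamma}$ is a disintegration of $\pi$. For $x\in\Gamma$ put $S_x=S(\pi_x)$, so that $x\in S_x$.

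**Definition.** A finite family of relatively open convex sets is *rigid* if the convex hull $U$ of their union is open, and every convex $f:\mathbb R^d\to\mathbb R$ that is affine on each member is affine on $U$.

A finite nonempty set $F\subset\Gamma$ is a *cluster* if $(S_x)_{x\in F}$ is rigid. We then denote the hull by $U_F$. The *cells* of $\pi$ are the connected components of $\bigcup_FU_F$. The complement of this union is denoted by $Z$.

Cells are open and convex (Lemma 6). For an open convex set $C$, let $\operatorname{Cvx}(C)$ be the set of lower semicontinuous convex $f:\mathbb R^d\to(-\infty,\infty]$ that are finite on $C$. The *Jensen gap* of such a function is
$$G_C(f,\pi)=\int_C\big(\pi_x(f)-f(x)\big)\,\mu(dx)\in[0,\infty].$$

Let $\mathcal R(\pi)$ be the set of $\pi'\in\mathcal M(\pi)$ such that

- **(i)** $\pi'|_Z=\pi|_Z$;
- **(ii)** $G_C(f,\pi')\le G_C(f,\pi)$ for every cell $C$ of $\pi$ and every $f\in\operatorname{Cvx}(C)$.

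**Theorem 1 (the couplings that survive).** Let $\pi$ be any martingale law.

(a) For every sequence of martingale laws $\pi^n\to\pi$ and every $\pi'\in\mathcal R(\pi)$, there are $\sigma^n\in\mathcal M(\pi^n)$ with $\sigma^n\to\pi'$.

(b) There are martingale laws $\tau^n\to\pi$ such that every accumulation point of every sequence $\sigma^n\in\mathcal M(\tau^n)$ lies in $\mathcal R(\pi)$.

(c) If $\pi_x$ is simplicial for $\mu$-a.e. $x\in Z$, the convergence in (a) can be made adapted. Otherwise, no sequence $\sigma^n\in\mathcal M(\tau^n)$ converges adaptedly.

We recall the paving of De March and Touzi [9, Theorem 2.1]. There are a coupling $\hat\pi\in\mathcal M(\mu,\nu)$ and a partition of $\mathbb R^d$ into relatively open convex *components* $I(x)\ni x$ with two properties:

- $S(\hat\pi_x)=I(x)$ for $\mu$-a.e. $x$;
- for every $\pi\in\mathcal M(\mu,\nu)$, $\pi_x(\overline{I(x)})=1$ for $\mu$-a.e. $x$.

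Let $(I_k)$ be the components that are open in $\mathbb R^d$ and have positive $\mu$-measure.

**Theorem 2 (characterization of stability).** For any $\mu\le_{cx}\nu$ in $\mathcal P_1$, the following are equivalent.

1. The pair $(\mu,\nu)$ is stable.
2. $V_c$ is continuous at $(\mu,\nu)$ for every continuous $c$ of at most linear growth.
3. $\mathcal R(\pi)=\mathcal M(\mu,\nu)$ for every $\pi\in\mathcal M(\mu,\nu)$.
4. The following three conditions hold.
   - **(S1)** All $\pi\in\mathcal M(\mu,\nu)$ have the same kernel $\mu$-a.e. outside $\bigcup_kI_k$.
   - **(S2)** Each $I_k$ is a cell of each $\pi\in\mathcal M(\mu,\nu)$.
   - **(S3)** For each $k$ and $f\in\operatorname{Cvx}(I_k)$, the gap $G_{I_k}(f,\pi)$ does not depend on $\pi\in\mathcal M(\mu,\nu)$.

The pair is adaptedly stable if and only if, in addition, the kernel in (S1) is simplicial $\mu$-a.e. outside $\bigcup_kI_k$.

For every pair, stable or not, and every $c$ as in statement 2,
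$$\sup_{(\mu_n,\nu_n)\to(\mu,\nu)}\ \limsup_nV_c(\mu_n,\nu_n)=\sup_{\pi\in\mathcal M(\mu,\nu)}\ \min_{\pi'\in\mathcal R(\pi)}\pi'(c).\tag{1}$$

In particular, **if no component is open, the pair is stable exactly when it has only one martingale coupling.**

The example of [7] violates (S1), and the coupling-dependent gaps of [3] violate (S3). Section 8 gives a new type of unstable pair, which violates only (S2).

The next criterion involves only the marginals. We call $(\mu,\nu)$ *irreducible* if $I=S(\nu)$ is open and $I(x)=I$ for $\mu$-a.e. $x$.

**Theorem 3 (tail criterion).** Let $(\mu,\nu)$ be irreducible. Suppose there are $\theta<1$ and a compact $K\subset I$ such that
$$\mu(\mathbb R^d\setminus\operatorname{int}D)\le\theta\,\nu(\mathbb R^d\setminus D)\quad\text{for every closed convex }D\supset K.\tag{T}$$
Then $(\mu,\nu)$ is adaptedly stable.

If $\operatorname{supp}\mu$ is a compact subset of $I$, as in [10], the left side of (T) vanishes for a suitable $K$.

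**Corollary 4.**

(a) The marginals at times $0<s<t$ of a $d$-dimensional driftless Black–Scholes model with nonsingular covariance form an adaptedly stable pair.

(b) Let $0\le\Sigma_0\le\Sigma_1$. The pair $(N(0,\Sigma_0),N(0,\Sigma_1))$ is stable if and only if $\Sigma_1-\Sigma_0$ is invertible or $\operatorname{ran}\Sigma_0\cap\operatorname{ran}(\Sigma_1-\Sigma_0)=\{0\}$. In the first case it is adaptedly stable.

The main estimate of the proof also gives a rate.

**Theorem 5 (Lipschitz rate).** Let $(\mu,\nu)$ be irreducible, with $\mu(K_0)=1$ for a compact $K_0\subset I$. There are $\delta,H>0$ such that
$$|V_c(\mu',\nu')-V_c(\mu,\nu)|\le H\operatorname{Lip}(c)\,\varepsilon$$
for all Lipschitz $c$ and all $\mu'\le_{cx}\nu'$ with $\mu'(K_0)=1$ and $\varepsilon:=W_1(\mu,\mu')+W_1(\nu,\nu')<\delta$.

## 3. Standard tools

We use two elementary facts repeatedly. First, a nonnegative affine function on a relatively open convex set vanishes identically if it vanishes at one point. Second, if a lower semicontinuous convex $f$ is finite near $b(p)$ and $p(f)=f(b(p))$, then $f$ is affine on $S(p)$.

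**(F1) Compactness.** If $(\mu_n,\nu_n)\to(\mu,\nu)$, every sequence $\pi^n\in\mathcal M(\mu_n,\nu_n)$ has a subsequence converging to an element of $\mathcal M(\mu,\nu)$. Hence $V_c$ is lower semicontinuous for continuous $c$ of at most linear growth.

**(F2) Epi-limits and Fatou's lemma.** Every sequence $g_n:\mathbb R^d\to[0,\infty]$ has a subsequence that epi-converges to a lower semicontinuous $g$. This means that $g(y)\le\liminf g_n(y_n)$ for all $y_n\to y$, and that $g_n(y_n)\to g(y)$ for some $y_n\to y$. If the $g_n$ are convex, so is $g$, and the convergence is locally uniform on $\operatorname{int}\{g<\infty\}$ [16, Theorems 7.6 and 7.17].

Suppose $m_n\to m$ weakly, the functions $h_n$ are uniformly bounded below, and $\liminf h_n(z_n)\ge h(z)$ whenever $z_n\to z$. Then $\liminf m_n(h_n)\ge m(h)$, by Skorokhod's representation and Fatou's lemma.

**(F3) Duality.** Let $E\subset\mathbb R^d$ be closed with $\mu(E)=1$. Let $c(x,p)$, for $x\in E$, be bounded, jointly continuous for the weak topology in $p$, and convex in $p$. Then
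$$\inf_{\sigma\in\mathcal M(\mu,\nu)}\int c(x,\sigma_x)\,d\mu=\sup_\psi\big(\mu(\varphi)-\nu(\psi)\big),\qquad\varphi(x)=\inf_{b(p)=x}\big(c(x,p)+p(\psi)\big).$$
Here $\psi$ runs over continuous functions that are bounded below and have at most linear growth. This is [1, Theorem 1.3], with the cost set to $+\infty$ when $b(p)\ne x$.

The convex envelope
$$f(z)=\inf\{p(\psi):p\text{ finitely supported},\ b(p)=z\}$$
is convex and Lipschitz. Subtracting one affine function from $\psi$, $\varphi$ and $f$ preserves the relations between them and the dual value. We may therefore normalize so that $f\ge0=f(x_0)$ at any chosen point $x_0$.

**(F4) Adapted convergence.** Let $\rho$ be the Wasserstein distance for the metric $|y-y'|\wedge1$. Suppose the marginals $(\mu_n,\nu_n)$ of $\sigma^n$ converge to the marginals $(\mu,\nu)$ of $\sigma$. The following are equivalent:

- $\sigma^n\to\sigma$ adaptedly;
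- the law $L(\sigma^n)$ of $(x,\sigma^n_x)$ under $\mu_n$ converges weakly to $L(\sigma)$, with the metric $\rho$ on the second factor;
- for every $\rho$-continuous kernel $q$,
$$\limsup_n\int\rho(\sigma^n_x,q_x)\,d\mu_n\le\int\rho(\sigma_x,q_x)\,d\mu.\tag{2}$$

The forward implications are immediate. Assume (2). Continuous kernels are dense in $L^1(\mu;\rho)$, so we can choose $q$ for which the right side is below $\varepsilon$. If $\xi_n$ is a $W_1$-optimal coupling of $\mu_n$ and $\mu$, the triangle inequality gives $\limsup\int\rho(\sigma^n_x,\sigma_{x'})\,d\xi_n\le2\varepsilon$. Adapted convergence now follows from
$$W_1(p,p')\le2R\,\rho(p,p')+(p+p')\big((|y|-R)^+\big),\qquad R\ge1.$$

## 4. Cells control convex functions

**Lemma 6.** Every compact subset of a cell $C$ lies in a single $U_F\subset C$. Cells are open and convex and have positive $\mu$-measure. If $x\in\Gamma\cap C$, then $S_x\subset C$.

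*Proof.* Let $U$ be open and convex, let $S$ be relatively open and convex, and let $z\in U\cap S$. Each point of $S$ is a convex combination of $z$ and a point of $S$, with positive weight on $z$. Hence $\operatorname{conv}(U\cup S)$ is open.

Let $f$ be convex, and affine on both $U$ and $S$. After subtracting an affine function we have $f=0$ on $U$, so $f\ge0$ everywhere. Since $f(z)=0$, $f$ vanishes on $S$, and hence on $\operatorname{conv}(U\cup S)$.

It follows that $F\cup F'$ is a cluster if $U_F$ meets $U_{F'}$, and that $F\cup\{x\}$ is a cluster if $x\in\Gamma\cap U_F$. By connectedness, the sets $U_F\subset C$ form an upward directed family. All assertions follow, the one on measure because $F\subset U_F\cap\operatorname{supp}\mu$. ∎

Call a pair $\alpha\le_{cx}\beta$ *strict* if $U=S(\beta)$ is open, $\operatorname{supp}\alpha$ is a compact subset of $U$, and every Lipschitz convex $g$ with $\beta(g)=\alpha(g)$ is affine on $U$.

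The pair in Theorem 5 is strict, as one sees by using $\hat\pi$. If $F$ is a cluster, then
$$\alpha_F=\frac1{|F|}\sum_{x\in F}\delta_x,\qquad\beta_F=\frac1{|F|}\sum_{x\in F}\pi_x$$
form a strict pair with $U=U_F$.

**Lemma 7.** Let $(\alpha,\beta)$ be strict, let $K$ be compact with $\operatorname{supp}\alpha\subset K\subset U$, and let $x_0\in K$. There are $\delta,\Lambda>0$ with the following property. If $\alpha',\beta'\in\mathcal P_1$ satisfy $\alpha'(K)=1$ and $W_1(\alpha,\alpha')+W_1(\beta,\beta')<\delta$, then
$$\max_Kf\le\Lambda\big(\beta'(f)-\alpha'(f)\big)$$
for every convex $f:\mathbb R^d\to[0,\infty)$ with $f(x_0)=0$. In particular, $\alpha'\le_{cx}\beta'$ if $b(\alpha')=b(\beta')$.

*Proof.* Otherwise there are $(\alpha_n,\beta_n)\to(\alpha,\beta)$ and $f_n$ as in the statement, with $\max_Kf_n=1$ and
$$\beta_n(f_n)\le\alpha_n(f_n)+1/n\le2.$$

Fix $z\in U$. The set $\{f_n\ge f_n(z)\}$ contains a half-space $H_n=\{y:u_n\cdot(y-z)\ge0\}$ with $|u_n|=1$. Along any subsequence on which $u_n\to u$,
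$$\liminf\beta_n(H_n)\ge\beta\{y:u\cdot(y-z)>0\}>0.$$
Since $f_n(z)\beta_n(H_n)\le2$, the sequence $f_n(z)$ is bounded.

By (F2), a subsequence epi-converges to a convex $f\ge0$, locally uniformly on $U$. Thus $f(x_0)=0$, $\max_Kf=1$ and $\beta(f)\le\alpha(f)$.

Let $g$ be the supremum of the affine functions that support $f$ at points of $K$. Then $g$ is Lipschitz, $0\le g\le f$, and $g=f$ on $K$. Hence $\beta(g)\le\alpha(g)$, so $g$ is affine on $U$. Since $g(x_0)=0$, it vanishes on $U$. This contradicts $\max_Kg=1$.

For the last assertion, subtract from a given convex function a supporting affine function at $x_0$. ∎

We say that $\pi$ *controls* an open convex set $C$ if the following holds. Let $\pi^n\to\pi$ be martingale laws with marginals $(\mu_n,\nu_n)$, let $x_0\in C$, and let $f_n$ be Lipschitz convex functions with
$$f_n\ge0=f_n(x_0),\qquad\sup_n\big(\nu_n(f_n)-\mu_n(f_n)\big)<\infty.$$
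Then $(f_n)$ is bounded on every compact subset of $C$.

**Lemma 8.** Let $C$ be a cell of $\pi$. Then $\pi^C$ controls $C$, and $C$ is contained in one of the components $I_k$.

*Proof.* Fix a compact subset of $C$ containing $x_0$. By Lemma 6, there are a cluster $F$ and a polytope $K\subset U_F\subset C$ whose interior contains both this compact set and $F$. Take $\delta,\Lambda$ from Lemma 7 for $(\alpha_F,\beta_F)$.

Put $\eta=|F|^{-1}\sum_{x\in F}\pi^{B(x,r)}$. Choose $r$ small, so that the balls lie in $\operatorname{int}K$ and have $\mu$-null boundaries, and so that the marginals $(\alpha,\beta)$ of $\eta$ are within $\delta/2$ of $(\alpha_F,\beta_F)$.

Let $\pi^n\to\pi^C$, and define $\eta^n$ from $\pi^n$ using the same balls. Then $\eta^n\to\eta$. For large $n$ we have $\eta^n=w_n(x)\pi^n$, with $0\le w_n\le M$ for a constant $M$. Lemma 7 and Jensen's inequality give
$$\max_Kf_n\le\Lambda\int w_n(x)\big(\pi^n_x(f_n)-f_n(x)\big)\,d\mu_n\le\Lambda M\big(\nu_n(f_n)-\mu_n(f_n)\big).$$
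This proves control.

For $x\in\operatorname{int}K$, choose measurably a law $k_x$ on the vertices of $K$ that charges all of them and has barycenter $x$. For small $t>0$, Lemma 7 gives $(1-t)\alpha+t\,\alpha k\le_{cx}\beta$. By Strassen's theorem and composition of kernels, there is $\eta'\in\mathcal M(\eta)$ with
$$\eta'_x\ge_{cx}(1-t)\delta_x+tk_x.$$
In particular $K\subset\overline{S(\eta'_x)}$.

For small $s>0$, the measure $(\pi-s\eta)+s\eta'$ belongs to $\mathcal M(\mu,\nu)$ and dominates $s\eta'$. Hence $K\subset\overline{I(x)}$ for $\alpha$-a.e. $x$, so $\operatorname{int}K$ lies in some $I_k$. The sets $\operatorname{int}K$ exhaust $C$ and all contain $x_0$. Therefore $C\subset I_k$. ∎

## 5. Approximating couplings

**Proposition 9.** Let $\pi,\pi'\in\mathcal M(\mu,\nu)$, and let $C$ be open and convex with $\mu(C)=1$. Suppose that $\pi$ controls $C$ and that $G_C(f,\pi')\le G_C(f,\pi)$ for all $f\in\operatorname{Cvx}(C)$. Then for every sequence of martingale laws $\pi^n\to\pi$ there are $\sigma^n\in\mathcal M(\pi^n)$ converging adaptedly to $\pi'$.

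*Proof.* Let $(\mu_n,\nu_n)$ be the marginals of $\pi^n$. Fix a continuous kernel $q$ and put $c(x,p)=\rho(p,q_x)\in[0,1]$. Let $v_n$ be the value in (F3) for $(\mu_n,\nu_n)$. By the argument in (F4) and a diagonal choice, it suffices to prove
$$\limsup_nv_n\le\int c(x,\pi'_x)\,d\mu.\tag{3}$$
Passing to a subsequence, we may assume that $v_n$ converges.

*Step 1: compactness of the potentials.* Choose $\psi_n,\varphi_n$ as in (F3) with
$$\mu_n(\varphi_n)-\nu_n(\psi_n)\ge v_n-1/n.$$
Let $f_n$ be the convex envelope of $\psi_n$, normalized at a point $x_0\in C$. Since $0\le c\le1$,
$$0\le f_n\le\psi_n,\qquad f_n\le\varphi_n\le f_n+1.$$
Hence $\nu_n(f_n)-\mu_n(f_n)\le2$. By control, $(f_n)$ is locally bounded on $C$.

Along a subsequence, $f_n$ and $\psi_n$ epi-converge to functions $f\le\psi$. We have $f\in\operatorname{Cvx}(C)$, and $f_n\to f$ locally uniformly on $C$. For $x\in C$ define
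$$\varphi(x)=\min\{f(x)+1,\ c(x,\pi'_x)+\pi'_x(\psi)\},$$
using a version of the kernel with $b(\pi'_x)=x$ everywhere. By Jensen's inequality, $f\le\varphi\le f+1$ on $C$.

*Step 2: if $x_n\to x\in C$, then $\limsup\varphi_n(x_n)\le\varphi(x)$.* The bound by $f(x)+1$ is clear. For the other bound, put $p=\pi'_x$ and assume $p(\psi)<\infty$.

By the law of large numbers, $p$ is a limit of finitely supported measures whose $\psi$-integrals converge to $p(\psi)$. Move each atom $y$ along a sequence $y_n\to y$ with $\psi_n(y_n)\to\psi(y)$. A diagonal choice gives finitely supported $p_n\to p$ with $p_n(\psi_n)\to p(\psi)$.

It remains to correct the barycenter. Put $t_n=|x_n-b(p_n)|^{1/2}+1/n$, and define $z_n$ by $x_n=(1-t_n)b(p_n)+t_nz_n$. Then $t_n\to0$ and $z_n\to x$. Choose a finitely supported $r_n$ with barycenter $z_n$ and $r_n(\psi_n)\le f_n(z_n)+1$. These integrals are bounded, because $x\in C$.

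The measure $\tilde p_n=(1-t_n)p_n+t_nr_n$ has barycenter $x_n$ and converges weakly to $p$. Therefore
$$\varphi_n(x_n)\le c(x_n,\tilde p_n)+\tilde p_n(\psi_n)\longrightarrow c(x,p)+p(\psi).$$

*Step 3: passing to the limit along $\pi^n$.* Note that $\pi^n_x(\psi_n)+1-\varphi_n(x)\ge0$. So for any continuous $w:\mathbb R^d\to[0,1]$ with compact support in $C$,
$$1-v_n+\frac1n\ \ge\ \int w(x)\big(\psi_n(y)+1-\varphi_n(x)\big)\,\pi^n(dx,dy).$$
The integrands are uniformly bounded below. Apply (F2) and Step 2, and then let $w\uparrow1_C$. By monotone convergence,
$$1-\lim v_n\ \ge\ \int\big(\pi_x(\psi)+1-\varphi(x)\big)\,d\mu.\tag{4}$$

*Step 4: replacing $\pi$ by $\pi'$.* Write $\psi=f+e$ with $e\ge0$, taking $e=0$ where $f=\infty$. The right side of (4) is the sum of three nonnegative terms:
$$G_C(f,\pi)+\nu(e)+\mu(f+1-\varphi).$$
Only the first depends on the coupling, and it does not increase when $\pi$ is replaced by $\pi'$. Hence
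$$1-\lim v_n\ge\int\big(\pi'_x(\psi)+1-\varphi(x)\big)\,d\mu\ge1-\int c(x,\pi'_x)\,d\mu.$$
This is (3). ∎

**Proof of Theorem 1(a).** Enumerate the cells as $C_1,C_2,\dots$. Let $\beta_k$ and $\beta'_k$ be the second marginals of $\pi|_{C_k}$ and $\pi'|_{C_k}$. By (ii), $\beta'_k(f)\le\beta_k(f)$ for every Lipschitz convex $f$. By (i), $\sum\beta'_k=\sum\beta_k$. So all these inequalities are equalities, and $\beta'_k=\beta_k$.

Choose continuous functions $w_{j,k}\ge0$ with $w_{j,k}\uparrow1_{C_k}$ as $j\to\infty$ and $w_{j,k}=0$ for $k>j$. Put $w_{j,0}=1-\sum_{k\ge1}w_{j,k}$. If $j(n)\to\infty$ slowly enough, the measures $\pi^{n,k}=w_{j(n),k}(x)\,\pi^n$ satisfy
$$\pi^n=\sum_{k\ge0}\pi^{n,k},\qquad\pi^{n,0}\to\pi|_Z,\qquad\pi^{n,k}\to\pi|_{C_k}\quad(k\ge1).$$

For each $k\ge1$, normalize and apply Lemma 8 and Proposition 9. This gives martingale measures $\sigma^{n,k}$ that have the marginals of $\pi^{n,k}$ and converge adaptedly to $\pi'|_{C_k}$. Then
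$$\sigma^n=\pi^{n,0}+\sum_{k\ge1}\sigma^{n,k}\in\mathcal M(\pi^n).$$
The limits of the summands add up to $\pi'$, so no mass escapes as $k\to\infty$. Hence $\sigma^n\to\pi'$. ∎

**Proof of the first part of Theorem 1(c).** The measures $L(\pi^{n,0})$ are tight. Let $Q$ be a limit point. Then $\int\delta_x\otimes p\,Q(dx,dp)=\pi|_Z$. Uniform integrability of the second marginals gives $b(p)=x$ for $Q$-a.e. $(x,p)$.

Thus, $Q$-a.e., $p$ is concentrated on the affinely independent set $\operatorname{supp}\pi_x$ and has barycenter $x$. This forces $p=\pi_x$, so $\pi^{n,0}\to\pi|_Z$ adaptedly.

Now (2) holds for every summand of $\sigma^n$. By convexity of $\rho(\cdot,q_x)$, it holds for $\sigma^n$. ∎

## 6. The worst perturbation

Call compact sets $K_1,\dots,K_N$ *separated* if there are affine functions $\ell_1,\dots,\ell_N$ such that $\ell_i>\ell_j$ on $K_i$ for all $j\ne i$. Separation persists under small translations of the sets.

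Separation can also be achieved in stages. Suppose the sets are grouped into classes $J$, the unions of the classes are separated by functions $\ell_J$, and the members of each class are separated from one another by functions $m_i$. Then, for small $\varepsilon>0$, the functions $\ell_J+\varepsilon m_i$ with $i\in J$ separate all the sets.

**Lemma 10.** Let $E_1,\dots,E_n$ be compact subsets of distinct cells. Let $x_1,\dots,x_N\in\Gamma\cap Z$, not necessarily distinct, and let $K_i\subset S_{x_i}$ be compact. There are arbitrarily small vectors $v_i$ such that
$$E_1,\dots,E_n,\ K_1+v_1,\dots,K_N+v_N$$
are separated.

*Proof.* Consider first any finite family $(T_i)$ of relatively open convex sets. Call a partition of its index set *good* if, for all choices of compact subsets of the $T_i$, the unions over the classes are separated. The partition with one class is good. Take a good partition with the largest number of classes. By separation in stages, no class $J$ has a good partition into two or more classes.

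*Claim: if a convex $f:\mathbb R^d\to\mathbb R$ is affine on each $T_i$, $i\in J$, then its subdifferential $\partial f$ is constant on $\bigcup_{i\in J}T_i$.*

An affine function that supports $f$ at one point of $T_i$ supports it on all of $T_i$. So $\partial f$ has a constant value $D_i$ on $T_i$.

For each $D$ in the finite set $\mathcal D=\{D_i:i\in J\}$, choose $s_D$ in the relative interior of $D$. Put $\ell_D(y)=s_D\cdot y-f^*(s_D)\le f(y)$, where $f^*$ is the convex conjugate.

The function $f^*$ is affine on $D$. Hence, for $y\in T_i$, the function $s\mapsto f(y)+f^*(s)-s\cdot y$ is nonnegative and affine on $D$. Its zero set in $D$ is $D\cap D_i$. Therefore
$$\ell_D(y)=f(y)\iff D\subset D_i\qquad(y\in T_i).$$

Let $r(D)$ be the number of members of $\mathcal D$ contained in $D$, and fix compact subsets of the $T_i$. For small $\varepsilon>0$, on the compact subset of $T_i$ we have
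$$\ell_{D_i}+\varepsilon r(D_i)>\ell_D+\varepsilon r(D)\qquad\text{for all }D\ne D_i.$$
Indeed, if $D\subsetneq D_i$, then $r(D)<r(D_i)$. If $D\not\subset D_i$, then $\ell_{D_i}-\ell_D$ has a positive minimum on that compact set.

So grouping the indices by the value of $D_i$ is a good partition of $J$. It must have only one class, which proves the claim.

*Each class is rigid or lies in a hyperplane.* Suppose $U=\operatorname{conv}\bigcup_{i\in J}T_i$ has nonempty interior, and suppose some $y\in T_i$, $i\in J$, lies on $\partial U$. Take a nonconstant affine $\ell$ with $\ell\le0$ on $U$ and $\ell(y)=0$.

The function $\ell^+$ vanishes on every $T_j$, $j\in J$. Its subdifferential at $y$ is not $\{0\}$. But it equals $\{0\}$ where $\ell<0$, and some $T_j$ contains such a point. This contradicts the claim. So all the $T_i$ lie in $\operatorname{int}U$, and $U$ is open.

By the claim, a convex function that is affine on each $T_i$ agrees with a single supporting affine function on all of them, and hence on $U$. So the class is rigid.

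*Conclusion.* Choose clusters $F_k$ with $E_k\subset U_{F_k}$, and apply the above to the family consisting of the $U_{F_k}$ and the $S_{x_i}$.

If a class is rigid, the clusters $F_k$ and points $x_i$ belonging to it together form a cluster with the same hull. That hull lies in one cell. Since $x_i\in S_{x_i}\cap Z$, and since the $U_{F_k}$ lie in distinct cells, such a class consists of a single $U_{F_k}$.

Every other class lies in a hyperplane $\{h=0\}$, with $h$ affine and $|\nabla h|=1$. It therefore consists only of sets $S_{x_i}$. Within this class take $v_i=t_i\nabla h$, with small distinct numbers $t_i$. The functions $2t_ih-t_i^2$ separate the sets $K_i+v_i$ of the class. For small $t_i$ the classes remain separated from one another, and separation in stages finishes the proof. ∎

**Proof of Theorem 1(b).**

*Step 1: shrinking the kernels.* Let $(X,Y)\sim\pi$, and let $\mathcal A_n$ be finite $\sigma$-fields increasing to $\sigma(Y)$. Put
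$$Y_n=X+(1-1/n)\big(\mathbb E[Y\mid X,\mathcal A_n]-X\big).$$
Then $Y_n\to Y$ in $L^1$. The conditional law $q^n_x$ of $Y_n$ given $X=x$ is finitely supported in $S_x$, and $q^n_x\le_{cx}\pi_x$.

*Step 2: the part in the cells.* Let $C_k$ be a cell with $k\le n$. By Lemma 6, we can choose a compact convex $E_k\subset C_k$ such that
$$A_k=\{x\in C_k:q^n_x(E_k)=1\}\subset E_k$$
satisfies $\mu(C_k\setminus A_k)<n^{-2}$. Put $\tau^{n,k}=\mu|_{A_k}\otimes q^n$. Then $\tau^{n,k}\to\pi|_{C_k}$.

*Step 3: the part outside the cells.* If $S_x$ is open, then $\{x\}$ is a cluster. So $\Gamma\cap Z$ is the union of the sets
$$Z_m=\{x\in\Gamma\cap Z:\dim S_x=m\},\qquad0\le m<d.$$
Approximate $\mu|_{Z_m}\otimes q^n$ to within $1/n$ in $W_1$ by a finite sum $\sum a_i\,\delta_{x_i}\otimes q^n_{x_i}$ of the same mass, with $x_i\in Z_m$.

Each $q^n_{x_i}$ is a finite mixture of simplicial measures with barycenter $x_i$. Indeed, these are the extreme points of the polytope of probability measures on its support with that barycenter. After splitting terms, the sum becomes $\sum a_i\,\delta_{x_i}\otimes p_i$, where $b(p_i)=x_i$ and $p_i$ is supported on at most $m+1$ points of $S_{x_i}$.

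Apply Lemma 10 to the sets $E_k$ and $K_i=\operatorname{conv}\operatorname{supp}p_i$, for all $m$ at once, with $|v_i|<1/n$. Translate the $i$-th term by $(v_i,v_i)$, and call the resulting sums $\zeta^{n,m}$. Then $\zeta^{n,m}\to\pi|_{Z_m}$. Set
$$\tau^n=\sum_{k\le n}\tau^{n,k}+\sum_{m<d}\zeta^{n,m}.$$
These are martingale measures converging to $\pi$. Their masses tend to $1$, and we omit the normalizing factor from the notation.

*Step 4: the pieces cannot exchange mass.* Let $\ell_j$ be affine functions separating the sets $E_k$ and $K_i+v_i$, and put $g=\max_j\ell_j$. Since $g$ is affine on each of these sets, it has the same integral under both marginals of $\tau^n$.

Let $\sigma^n\in\mathcal M(\tau^n)$. Then $\sigma^n_x(g)=g(x)$ almost everywhere. For $x$ in the $j$-th set this says $\sigma^n_x(g-\ell_j)=0$, so $\sigma^n_x$ is concentrated on the $j$-th set. Consequently
$$\sigma^n=\sum_{k\le n}\sigma^{n,k}+\sum_{m<d}\zeta^{n,m},$$
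where $\sigma^{n,k}$ is a martingale measure with the same marginals as $\tau^{n,k}$.

*Step 5: the limit.* Suppose $\sigma^n\to\pi'$ along a subsequence. Any limit point of $\sigma^{n,k}$ is dominated by $\pi'$ and has first marginal $\mu|_{C_k}$, so it equals $\pi'|_{C_k}$. The same argument applied to $\zeta^{n,m}$ gives (i).

Let $f\in\operatorname{Cvx}(C_k)$. After subtracting an affine function we may assume $f\ge0$. Let $w:\mathbb R^d\to[0,1]$ be continuous with compact support in $C_k$. The function $w(x)(f(y)-f(x))$ is lower semicontinuous and bounded below, and $f$ is bounded on $E_k$. Hence
$$\begin{aligned}
\int w(x)\big(f(y)-f(x)\big)\,d\pi'
&\le\liminf_n\int w(x)\big(f(y)-f(x)\big)\,d\sigma^{n,k}\\
&\le\liminf_n\int\big(f(y)-f(x)\big)\,d\tau^{n,k}\ \le\ G_{C_k}(f,\pi).
\end{aligned}$$
The second inequality uses Jensen's inequality and the equality of marginals. The third uses $q^n_x\le_{cx}\pi_x$. Letting $w\uparrow1_{C_k}$ gives (ii). ∎

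**Proof of the second part of Theorem 1(c).** Suppose $\sigma^n\in\mathcal M(\tau^n)$ converges adaptedly to $\pi'$. The separated sets are disjoint, so $L(\zeta^{n,m})\le L(\sigma^n)$. As in Step 5, this gives
$$L(\zeta^{n,m})\to L(\pi'|_{Z_m})=L(\pi|_{Z_m}).$$
The probability measures supported on at most $m+1$ points form a weakly closed set. So for $\mu$-a.e. $x\in Z_m$, the support of $\pi_x$ has at most $m+1$ points. Its affine hull has dimension $m$, so $\pi_x$ is simplicial. ∎

## 7. Proof of Theorem 2

The set $\mathcal R(\pi)$ is convex by its definition. By Theorem 1 it is the upper limit of the sets $\mathcal M(\tau^n)$, so it is closed, and hence compact.

*Formula (1).* Given $(\mu_n,\nu_n)\to(\mu,\nu)$, pass to a subsequence that realizes the upper limit and along which some $\pi^n\in\mathcal M(\mu_n,\nu_n)$ converge, say to $\pi$. Theorem 1(a) then gives "$\le$". For "$\ge$", apply Theorem 1(b) to minimizers in $\mathcal M(\tau^n)$.

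*1 ⇒ 2.* Lower semicontinuity is (F1). Approximating a minimizer gives upper semicontinuity.

*2 ⇒ 3.* Suppose $\pi'\in\mathcal M(\mu,\nu)\setminus\mathcal R(\pi)$. The Hahn–Banach theorem gives a bounded continuous $c$ with $\pi'(c)<\min_{\sigma\in\mathcal R(\pi)}\sigma(c)$. By (1), $V_c$ is discontinuous at $(\mu,\nu)$.

*3 ⇒ 1.* Fix $\pi'\in\mathcal M(\mu,\nu)$. By (F1) and Theorem 1(a), every subsequence of $\operatorname{dist}(\pi',\mathcal M(\mu_n,\nu_n))$ has a further subsequence tending to $0$.

*4 ⇒ 3.* By (S2) and Lemma 8, the cells of every coupling are exactly the $I_k$. Then (S1) gives (i), and (S3) gives (ii).

*3 ⇒ 4.* Fix $\pi$. By assumption $\hat\pi\in\mathcal R(\pi)$. For $\mu$-a.e. $x\in I_k$, the set $S(\hat\pi_x)=I_k$ is open. Since $S(\pi_x)$ is not open for $x\in\Gamma\cap Z$, condition (i) gives $\mu(I_k\cap Z)=0$. So $\mu(I_k\cap C)>0$ for some cell $C$ of $\pi$.

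Let $f$ equal $0$ on $\overline C$ and $+\infty$ elsewhere. Lemma 6 gives $G_C(f,\pi)=0$. By (ii), $\hat\pi_x(\overline C)=1$ for a.e. $x\in C$. Hence $I_k\subset C$, and $I_k=C$ by Lemma 8. This proves (S2).

All couplings therefore have the same cells $I_k$. Now (i) gives (S1), and (ii), used in both directions, gives (S3).

The statement on adapted stability follows from Theorem 1(c), by the subsequence argument used for 3 ⇒ 1. ∎

**The real line.** Theorem 1 contains the one-dimensional theorem of [4], as we now check. For $d=1$ put $j_t(p)=p(|\cdot-t|)-|b(p)-t|$. This is positive exactly when $S(p)$ is a nondegenerate interval containing $t$. The function $u(t)=\int j_t(\pi_x)\,d\mu$ depends only on the marginals.

An open interval is rigid by itself, so $u=0$ on the set $Z$ of $\pi$. Let $\pi'\in\mathcal M(\pi)$. Then almost every nondegenerate $S(\pi'_x)$ avoids the endpoints of the cells and the rational points of $Z$, so it lies in a cell.

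It follows that $\pi'_x=\delta_x$ for a.e. $x\in Z$. By Tonelli's theorem, $G_C(f,\pi')=\frac12\int_Cu(t)\,f''(dt)$, which does not depend on $\pi'$. So $\mathcal R(\pi)=\mathcal M(\pi)$, and every pair on the line is adaptedly stable.

## 8. The tail criterion and examples

**Proof of Theorem 3.** By (F1) and the subsequence argument above, it suffices to verify the hypotheses of Proposition 9, with $C=I$, for all $\pi,\pi'\in\mathcal M(\mu,\nu)$. Condition (T) persists when $K$ is enlarged. We need two inequalities.

First, let $f\in\operatorname{Cvx}(I)$ be nonnegative. For $t>0$,
$$\pi_x(f\wedge t)\le\pi_x(f)\wedge t\le f(x)\wedge t+\big(\pi_x(f)-f(x)\big).$$
Integrating gives
$$\nu(f\wedge t)\le\mu(f\wedge t)+G_I(f,\pi).\tag{5}$$

Second, let $g\ge0$ be lower semicontinuous and convex, with $g\le a$ on $K$. Let $\bar g=g$ on $\operatorname{int}\{g<\infty\}$ and $\bar g=\infty$ elsewhere. For $s\ge a$, condition (T) with $D=\{g\le s\}$ gives $\mu(\bar g>s)\le\theta\,\nu(g>s)$. Integrating in $s$,
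$$\mu(\bar g\wedge t)\le a+\theta\,\nu(g\wedge t).\tag{6}$$

*The gaps agree.* Let $f\in\operatorname{Cvx}(I)$; we may assume $f\ge0$. Suppose $G_I(f,\pi)<\infty$ for some $\pi$. Then (5) and (6) give
$$(1-\theta)\,\nu(f)\le\max_Kf+G_I(f,\pi)<\infty.$$
So the gap equals $\nu(f)-\mu(f)$ for every coupling. In the remaining case, the gap is infinite for every coupling.

*Every $\pi$ controls $I$.* Let $f_n$ be as in the definition of control, and suppose the sequence is not locally bounded on $I$. After enlarging $K$ and passing to a subsequence, $x_0\in K$ and $a_n=\max_Kf_n\to\infty$. We may assume that $g_n=f_n/a_n$ epi-converges to some $g$. Then $g\ge0=g(x_0)$, and $g\le1$ on $K$.

The argument for (5), applied to $\pi^n$, gives $\nu_n(g_n\wedge t)\le\mu_n(g_n\wedge t)+o(1)$. By (F2) and (6),
$$\nu(g\wedge t)\le\mu(\bar g\wedge t)\le1+\theta\,\nu(g\wedge t).$$
Hence $\nu(g)<\infty$, so $g$ is finite on $I$. Therefore $g_n\to g$ uniformly on $K$, and $\max_Kg=1$.

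Also $\bar g=g$ on $I$, so letting $t\to\infty$ gives $\nu(g)\le\mu(g)$. Thus $G_I(g,\hat\pi)=0$, and $g$ is affine on $I$. Since $g\ge0=g(x_0)$, it vanishes on $I$. This is a contradiction. ∎

**Proof of Corollary 4.** (a) The transition kernel of the model has a positive density on $I=(0,\infty)^d$, so the pair is irreducible. In logarithmic coordinates, $\mu$ and $\nu$ are Gaussian with covariances $s\Sigma<t\Sigma$. Hence $d\mu/d\nu\le1/2$ outside a compact subset of $I$. Boundaries of convex sets are $\mu$-null, so (T) holds.

(b) Suppose first that $\Sigma_1-\Sigma_0$ is invertible. The Gaussian kernel shows that the pair is irreducible. After a linear change of variables, $\Sigma_1=\mathrm{Id}$ and $\Sigma_0\le\lambda\,\mathrm{Id}$ with $\lambda<1$.

Let $D\ne\mathbb R^d$ be closed and convex, and let $r>0$ be the distance from $0$ to its complement. The complement contains an open half-space at distance $r$ from $0$. Therefore
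$$\nu(\mathbb R^d\setminus D)\ge\mathbb P(N(0,1)>r),\qquad\mu(\mathbb R^d\setminus\operatorname{int}D)\le\mathbb P(\lambda\chi^2_d\ge r^2).$$
The ratio of the second bound to the first tends to $0$ as $r\to\infty$. So (T) holds with $K$ a large ball.

Now suppose $W=\operatorname{ran}(\Sigma_1-\Sigma_0)\ne\mathbb R^d$, and let $P$ be the orthogonal projection onto $W^\perp$. Every martingale coupling satisfies $\mathbb E|P(Y-X)|^2=0$. So no component of positive measure is open, and stability is equivalent to uniqueness of the coupling.

If $\operatorname{ran}\Sigma_0\cap W=\{0\}$, then $X$ is a fixed function of $PX=PY$, and the coupling is unique.

Otherwise, take a small $v\ne0$ in this intersection. Let $X'\sim N(0,\Sigma_0-vv^\top)$ and $X''\sim N(0,\Sigma_1-\Sigma_0-vv^\top)$. Let $(\xi,\eta)$ be any martingale coupling of $N(0,1)$ and $N(0,2)$, with $X'$, $X''$ and $(\xi,\eta)$ independent. Then
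$$(X'+\xi v,\ X'+X''+\eta v)$$
is a martingale coupling of the given pair. Gaussian characteristic functions do not vanish, so different laws of $(\xi,\eta)$ give different couplings. There are at least two such laws: the Gaussian one and the left-curtain coupling of [5]. ∎

**An unstable pair that violates only (S2).** In $\mathbb R^2$, let $u_k=e_1$ for even $k$ and $u_k=e_2$ for odd $k$. Define a martingale $(X_k)$ with $X_0=0$ as follows. Between times $k$ and $k+1$, the $u_k$-coordinate stays at its value $\pm k$, and the $u_{k+1}$-coordinate jumps to $\pm(k+1)$. Put
$$\pi=\sum_{k\ge0}2^{-k-1}\operatorname{Law}(X_k,X_{k+1}).$$

The marginals satisfy $\mu=\frac12\delta_0+\frac12\nu$. Sending the atom at $0$ to $\nu$ and leaving all other mass in place is therefore a martingale coupling. So the pair is irreducible with $I=\mathbb R^2$, and (S1) is vacuous.

For nonnegative convex $f$ we have $\mu(f\wedge t)\le\frac12f(0)+\frac12\nu(f\wedge t)$. By (5), a finite gap implies integrability, so (S3) holds.

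However, $\pi$ has no cells. The sets $S_x$ are the segments
$$\{y:\ y\cdot u_k=\pm k,\ |y\cdot u_{k+1}|<k+1\},\qquad k\ge0.$$
A finite family of these segments with largest index $k$ lies in the strip $\{|y\cdot u_k|\le k\}$ and meets its boundary. Its hull is therefore not open.

So (S2) fails, and the pair is unstable. The example also shows that $\operatorname{int}D$ cannot be replaced by $D$ in (T).

## 9. The Lipschitz rate

**Proof of Theorem 5.** Let $K\subset I$ be the closed $r$-neighbourhood of $K_0$, for a small $r>0$. Fix $x_0\in K_0$, and take $\delta,\Lambda$ from Lemma 7. Assume $\operatorname{Lip}(c)=1$, and let $(\alpha,\beta)$ be either of the two pairs. We claim that every coupling $\gamma$ of $\alpha$ and $\beta$, martingale or not, satisfies
$$V_c(\alpha,\beta)\le\gamma(c)+H'\int|b(\gamma_x)-x|\,\alpha(dx),\tag{7}$$
where $H'$ depends only on $\Lambda$, $r$ and $\Delta=\operatorname{diam}K_0$.

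Adding $\Delta-c(x_0,y)$ to $c$ changes both sides equally. So we may assume $0\le c\le2\Delta$ on $K_0\times\mathbb R^d$.

Apply (F3) to the cost $p(c(x,\cdot))$. Take $\psi,\varphi$ within $\eta\le1$ of optimality, and let $f$ be the convex envelope of $\psi$, normalized at $x_0$. For $x\in K_0$, the convex envelope $g_x$ of $c(x,\cdot)+\psi$ satisfies
$$f\le g_x\le f+2\Delta,\qquad g_x(x)=\varphi(x).$$
Thus $\beta(f)-\alpha(f)\le2\Delta+1$. Lemma 7 gives $0\le g_x\le\Lambda(2\Delta+1)+2\Delta$ on $K$. So the subgradients of $g_x$ at $x$ are bounded by a constant $H'$, and
$$\gamma_x\big(c(x,\cdot)+\psi\big)\ge g_x(b(\gamma_x))\ge\varphi(x)-H'|b(\gamma_x)-x|.$$
Integrating and letting $\eta\to0$ proves (7).

We finish with the gluing argument of [12]. Let $(X,Y)$ be optimal for one pair. Conditionally independently given $(X,Y)$, attach $X'$ to $X$ and $Y'$ to $Y$ by $W_1$-optimal couplings with the marginals of the other pair. The cost changes by at most $\varepsilon$. Since $\mathbb E[Y-X\mid X']=0$, we also have $\mathbb E\big|\mathbb E[Y'-X'\mid X']\big|\le\varepsilon$.

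Applying (7) in both directions proves the theorem with $H=1+H'$. ∎

Dual attainment under a related qualification condition is studied in [8]. Theorem 5 has two direct consequences.

**The setting of [14].** There, each $(\mu_n,\nu_n)$ has a martingale kernel between $\kappa\nu_n$ and $\kappa^{-1}\nu_n$. The limit pair inherits this property and is irreducible. The supports of the $\mu_n$ are uniformly bounded, and each of their limit points is the barycenter of a probability measure between $\kappa\nu$ and $\kappa^{-1}\nu$. So these supports eventually lie in one compact subset of $I$. Theorem 5 then improves the exponent of [14] from at most $1/2$ to $1$, with no moment assumption beyond the first.

**The scheme of [13].** Let $(\mu,\nu)$ be as in Theorem 5, with $\nu$ compactly supported. The primal quantization $\hat\mu^N$ is supported in $\operatorname{conv}\operatorname{supp}\mu$. By the Pierce lemmas recalled in [13], the $W_1$-errors of $\hat\mu^N$ and of the dual quantization $\check\nu^{N'}$ are $O(N^{-1/d})$ and $O(N'^{-1/d})$. Hence, for Lipschitz $c$ and in every dimension,
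$$\big|V_c(\hat\mu^N,\check\nu^{N'})-V_c(\mu,\nu)\big|=O\big(N^{-1/d}+N'^{-1/d}\big).$$

## References

1. J. Backhoff-Veraguas, M. Beiglböck, G. Pammer, *Existence, duality, and cyclical monotonicity for weak transport costs*, Calc. Var. PDE 58 (2019).
2. J. Backhoff-Veraguas, G. Pammer, *Stability of martingale optimal transport and weak optimal transport*, Ann. Appl. Probab. 32 (2022).
3. M. Beiglböck, M. Hasenbichler, G. Pammer, *Bass martingales need not stretch*, arXiv:2611.06758.
4. M. Beiglböck, B. Jourdain, W. Margheriti, G. Pammer, *Approximation of martingale couplings on the line in the adapted weak topology*, Probab. Theory Related Fields 183 (2022).
5. M. Beiglböck, N. Juillet, *On a problem of optimal transport under marginal martingale constraints*, Ann. Probab. 44 (2016).
6. M. Beiglböck, M. Nutz, N. Touzi, *Complete duality for martingale optimal transport on the line*, Ann. Probab. 45 (2017).
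7. M. Brückerhoff, N. Juillet, *Instability of martingale optimal transport in dimension $d\ge2$*, Electron. Commun. Probab. 27 (2022).
8. G. Carlier, H. Malamut, M. Sylvestre, *Weak optimal transport with moment constraints: constraint qualification, dual attainment and entropic regularization*, arXiv:2511.16211.
9. H. De March, N. Touzi, *Irreducible convex paving for decomposition of multidimensional martingale transport plans*, Ann. Probab. 47 (2019).
10. E. Ercan, *Vector balancing in convex order*, arXiv:2609.38228.
11. N. Ghoussoub, Y.-H. Kim, T. Lim, *Structure of optimal martingale transport plans in general dimensions*, Ann. Probab. 47 (2019).
12. G. Guo, J. Obłój, *Computational methods for martingale optimal transport problems*, Ann. Appl. Probab. 29 (2019).
13. B. Jourdain, G. Pagès, *Quantization and martingale couplings*, arXiv preprint, December 2020.
14. F. Mattesini, J. Wiesel, *On the continuity of martingale optimal transport in higher dimensions*, arXiv:2611.16429.
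15. J. Obłój, P. Siorpaes, *Structure of martingale transports in finite dimensions*, arXiv preprint, 2017.
16. R. T. Rockafellar, R. J.-B. Wets, *Variational Analysis*, Springer, 1998.
17. J. Wiesel, *Continuity of the martingale optimal transport problem on the real line*, Ann. Appl. Probab. 33 (2023).
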